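\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[hmargin=1.3in,vmargin=1in]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\CD}{\mathcal{D}}
\newcommand{\CI}{\mathcal{I}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\CN}{\mathcal{N}}
\newcommand{\CT}{\mathcal{T}}
\newcommand{\FS}{\mathfrak{S}}
\newcommand{\FL}{\mathcal{F}L}
\newcommand{\ls}{\lesssim}
\newcommand{\ep}{\varepsilon}
\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
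\newcommand{\ka}{\kappa}
\newcommand{\lm}{\lambda}
\newcommand{\pl}{\partial}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\vrh}{\overline{\rho}}
\newcommand{\PN}{P_{\le N}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\nk}[1]{\|#1\|_{(\kappa)}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}

\title[The optimal ideal for the NLS system]{The optimal operator ideal for the renormalised NLS system on the circle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the renormalised cubic nonlinear Schr\"odinger system on the circle is globally well-posed in a separable symmetrically normed ideal if and only if that ideal is contained in the Macaev ideal, defined by $\sum_j s_j(\ga)/j<\infty$. In particular, the system is globally well-posed in the Schatten class $\FS^\al$ for every $\al<\infty$ and ill-posed for $\al=\infty$. Hadama and Rout proved well-posedness for $\al\le 2$, and showed that this range is optimal when the density is measured in $L^2_{t,x}$. Our proof uses the eigenfunctions of a Lax operator as an exact normal form transformation.
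\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Nonlinear Schr\"odinger system}
Let $\T=\R/2\pi\Z$ and $\mu\in\{1,-1\}$. Fermions with orthonormal orbitals $u_n$, occupation numbers $\lm_n$ and a contact interaction are modelled by the cubic system
\[
i\pl_t u_n=-\Delta u_n+\mu\rho\,u_n,\qquad \rho=\sum_{m\in\N}\lm_m|u_m|^2 .
\]
The operator $\ga=\sum_n\lm_n|u_n\rangle\langle u_n|$ then solves $i\pl_t\ga=[-\Delta+\mu\rho_\ga,\ga]$, where $\rho_\ga(x)=\ga(x,x)$. The mean of $\rho_\ga$ is infinite when $\Tr\ga$ is, but it does not contribute to the commutator. Hadama and Rout \cite{HR26} therefore introduced the renormalised density $\vrh_\ga=\rho_\ga-(2\pi)^{-1}\Tr\ga$ and the system
\begin{equation}\label{RNLSS}\tag{RNLSS}
\begin{dcases}
i\pl_t\ga=[-\Delta+\mu\vrh_\ga,\ga],\\
\ga(0)=\ga_0=\ga_0^* .
\end{dcases}
\end{equation}
They solved it for $\sum_n|\lm_n|^2<\infty$. In this paper we determine how slowly the eigenvalues may decay. If $|\lm_1|\ge|\lm_2|\ge\cdots$, the exact condition is
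\[
\sum_{n\ge1}\frac{|\lm_n|}{n}<\infty .
\]
For example, $\lm_n=(\log(n+1))^{-2}$ is allowed.

\subsection{Notation}
We write $a\ls b$ for $a\le Cb$, and $a\sim b$ if also $b\ls a$. In Sections \ref{sec:prelim}--\ref{sec:WP} these constants are absolute. In particular, they never depend on the parameter $\ka$ used there. In Section \ref{sec:Schatten} they may depend on $\al$ and on a cutoff function.

\subsubsection*{Fourier coefficients}
Let $e_n(x)=(2\pi)^{-1/2}e^{inx}$, $D=-i\pl_x$ and $U(t)=e^{it\Delta}$. Let $\PN$ be the projection onto the frequencies $|n|\le N$. We denote the mean of $f$ over $\T$ by $\jb{f}_x$ and set $\Pi f=f-\jb f_x$. A prime on a function is an $x$-derivative, and $\jb\lm=(1+\lm^2)^{1/2}$ for $\lm\in\R$.

We identify an operator $A$ on $L^2(\T)$ with its matrix $A_{mn}=\langle e_m,Ae_n\rangle$, and a function with the corresponding multiplication operator. The $k$th diagonal $A^{(k)}$ has entries $A_{mn}\mathbf 1_{m-n=k}$. We set
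\[
S^jA:=e^{-ijx}Ae^{ijx},\qquad\text{so that}\qquad (S^jA)_{mn}=A_{m+j,n+j}.
\]
If $A$ has a smooth kernel, then $\rho_A=\rho(A)=\frac1{2\pi}\sum_{m,n}A_{mn}e^{i(m-n)x}$. As an identity of matrices, this reads
\begin{equation}\label{eq:rho}
\rho_A=\frac1{2\pi}\sum_{j\in\Z}S^jA .
\end{equation}

\subsubsection*{Schatten classes and operator ideals}
The space of bounded operators on $L^2(\T)$ is denoted by $\CB$ or $\FS^\infty$, and its norm by $\|\cdot\|$. The singular values of a compact operator are $s_1(A)\ge s_2(A)\ge\cdots$.

By an \emph{ideal} we always mean a separable symmetrically normed ideal, see \cite{Sim05}. This is a Banach space $\CI$ of compact operators which contains the finite-rank operators as a dense subspace, whose norm equals $\|\cdot\|$ on operators of rank one, and which satisfies $\|XAY\|_\CI\le\|X\|\|A\|_\CI\|Y\|$ for $X,Y\in\CB$. One always has $\|A\|\le\|A\|_\CI$. Examples are the compact operators, the Schatten classes $\FS^\al$ with $1\le\al<\infty$, and the \emph{Macaev ideal} $\FS^\omega$ \cite{Mac61}, where
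\[
\|A\|_{\FS^\al}=\Big(\sum_{j\ge1}s_j(A)^\al\Big)^{1/\al},\qquad
\|A\|_{\FS^\omega}=\sum_{j\ge1}\frac{s_j(A)}{j}.
\]
The Macaev ideal strictly contains $\bigcup_{\al<\infty}\FS^\al$. We write $\CI_{\rm sa}$ for the self-adjoint part of $\CI$.

\subsection{Well-posedness of the NLS system}
Equations of this type with infinite trace have been studied on $\R^d$ in \cite{LS15,CHP17,FS17} and on $\T^d$ in \cite{Nak20}, among other works. A principal tool is the orthonormal Strichartz estimate of \cite{FLLS14} and its variants. For the contact interaction on $\T$, the case of rank one is Bourgain's $L^2$ theory \cite{Bou93}, and trace-class data with $H^1$ regularity are treated in \cite{Ath26}.

To our knowledge, the best previous result for \eqref{RNLSS} is \cite[Theorem 1.18 and Proposition 4.2]{HR26}. It gives global well-posedness in $\FS^\al$ for $1\le\al\le2$, with $\vrh_\ga$ locally in $L^2_{t,x}$. It also shows that the map $\ga_0\mapsto\vrh_\ga\in L^2_{t,x}$ has no continuous extension to $\FS^\al$ for $\al>2$. We shall see that this obstruction comes from the norm placed on the density, and that the flow itself extends much further.

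Let $\CD$ be the set of self-adjoint finite-rank operators with range in $C^\infty(\T)$. It is dense in $\CI_{\rm sa}$ for every ideal $\CI$. Each $\ga_0\in\CD$ has a global classical solution $\ga(t)=W(t)\ga_0W^*(t)\in\CD$, where $W(t)$ is the unitary propagator of $-\Delta+\mu\vrh_\ga$; see Appendix \ref{sec:app}. We use the notion of well-posedness familiar from \cite{KT06,KV19}.

\begin{definition}\label{def:WP}
We say that \eqref{RNLSS} is globally well-posed in $\CI$ if, for every $T>0$, the map $\CD\ni\ga_0\mapsto\ga$ extends to a continuous map $\CI_{\rm sa}\to C([-T,T];\CI)$.
\end{definition}

The extension is necessarily unique. Our main result is the following.

\begin{theorem}[The optimal ideal]\label{thm:main}
Let $\mu=\pm1$ and let $\CI$ be an ideal.
\begin{itemize}
\item[$(i)$] If $\CI\subset\FS^\omega$, then \eqref{RNLSS} is globally well-posed in $\CI$. The solution map is locally Lipschitz, it defines a one-parameter group, and $\ga(t)$ is unitarily equivalent to $\ga_0$ for all $t$.
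\item[$(ii)$] If $\CI\not\subset\FS^\omega$, then \eqref{RNLSS} is ill-posed in $\CI$. For every $T>0$, every extension of the solution map to a map $\CI_{\rm sa}\to C([0,T];\CB)$ is discontinuous at every non-zero point.
\end{itemize}
\end{theorem}

In the Schatten classes we can say more. Let $\FL^\al$ be the space of distributions on $\R\times\T$ whose space-time Fourier transform belongs to $L^\al(\R\times\Z)$. Thus $\FL^2=L^2_{t,x}$.

\begin{theorem}[The full Schatten range]\label{thm:Schatten}
The system \eqref{RNLSS} is globally well-posed in $\FS^\al$ if $1\le\al<\infty$, and ill-posed if $\al=\infty$. For $\al<\infty$ the solution map is Lipschitz on bounded sets.

If $2\le\al<\infty$, then $\ga$ is the unique solution of the Duhamel equation in a Fourier restriction space. Moreover, for each $\chi\in C_c^\infty(\R)$, the map $\ga_0\mapsto\chi(t)\vrh_\ga\in\FL^\al$ is Lipschitz on bounded subsets of $\FS^\al_{\rm sa}$.
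\end{theorem}

\begin{remark}
Propositions \ref{prop:WP}, \ref{prop:IP} and \ref{prop:Duhamel} contain the precise statements. For $\al\le2$ our solutions are those of \cite{HR26}, since both solution maps are continuous on $\FS^2_{\rm sa}$ and they agree on $\CD$. For $\al>2$ there is no conflict with the ill-posedness proved in \cite[Proposition 4.2]{HR26}, which concerns the $L^2_{t,x}$ norm of the density.
\end{remark}

\begin{remark}
For general $\ga_0\in\FS^\omega_{\rm sa}$ we show that $\vrh_\ga$ exists as a space-time distribution. We also characterise the propagator, without reference to approximation, as the unique solution of the integral equation \eqref{eq:dressed}. We define the commutator $[\vrh_\ga,\ga]$ directly only when $\ga_0$ lies in some $\FS^\al$ with $\al<\infty$. In $\FS^\omega$, our Lipschitz constants depend on the tail of $\sum_js_j(\ga_0)/j$ and not only on its sum.
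\end{remark}

\subsection{Method of proof}
For finitely many orbitals, the NLS system is the integrable Manakov system \cite{Man74}. It is a reduction of the KP hierarchy, with a formal Lax operator of the form $\pl_x+c\sum_n\lm_nu_n\pl_x^{-1}\overline{u_n}$, see \cite{SS93,Mil97}. On the circle we replace $\pl_x^{-1}$ by $(\pl_x-\ka)^{-1}$. The sum becomes a weighted triangular truncation of the kernel of $\ga$. By a classical theorem of Macaev, triangular truncation maps $\FS^\omega$ into $\CB$, see \cite{Mac61,GK70}. This is how the Macaev ideal enters.

As in \cite{KVZ18,KV19}, we treat large data by taking $\ka$ large. The Lax operator is then a small perturbation of $D$ in a suitable matrix norm. It remains so for all times, because the singular values of $\ga$ are conserved. We diagonalise it by Friedrichs' method of similar operators \cite{Fri65}. The key step is to normalise its eigenfunctions as $e^{\phi_n}e_n$ with $\jb{\phi_n}_x=0$. With this choice, the operator $K:e_n\mapsto e^{\phi_n}e_n$ intertwines the true and the free evolution up to a bounded error, and this error is a Lipschitz function of $\ga\in\FS^\omega$. The density no longer appears, and Gr\"onwall's inequality gives stability.

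The same identity gives ill-posedness. Outside $\FS^\omega$, an arbitrarily small perturbation of the data can multiply the propagator by approximately $e^{-ic\sin x}$, with $c\ne0$ fixed, in an arbitrarily short time.

The statements about the Duhamel equation do not use integrability in their local part. There we use an operator-valued version of the Fourier--Lebesgue restriction spaces of \cite{Gru04}. The argument is modelled on the theory of the Wick-ordered cubic NLS in Fourier--Lebesgue spaces, due to Christ \cite{Chr07} and Gr\"unrock and Herr \cite{GH08}.

\subsection{Outline of the paper}
Section \ref{sec:prelim} contains the operator estimates. In Section \ref{sec:Lax} we diagonalise the Lax operator and derive the equation for the propagator. Theorem \ref{thm:main} is proved in Section \ref{sec:WP}, and Theorem \ref{thm:Schatten} in Section \ref{sec:Schatten}. Appendix \ref{sec:app} recalls the construction of classical solutions.

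\section{Preliminary results}\label{sec:prelim}
Throughout, $\ka\ge1$. We equip $\FS^\omega$ with the norms
\[
\nk A:=\sum_{j\ge1}\frac{s_j(A)}{\sqrt{j(j+\ka)}} .
\]
The weights decrease, so this is a positive combination of the Ky Fan norms $s_1+\dots+s_r$. Hence it is a norm, and $\nk{XAY}\le\|X\|\nk A\|Y\|$. Comparison of the weights and dominated convergence give
\begin{equation}\label{eq:norms}
(2\ka)^{-1/2}\|A\|_{\FS^\omega}\le\nk A\le\|A\|_{\FS^\omega},\qquad
\lim_{\ka\to\infty}\nk A=0\qquad(A\in\FS^\omega).
\end{equation}

Let $\CM$ be the Banach space of matrices with uniformly square-summable rows and columns:
\[
\|X\|_\CM:=\max\Big\{\sup_n\|X_{mn}\|_{\ell^2_m},\ \sup_m\|X_{mn}\|_{\ell^2_n}\Big\}.
\]
Note that $\|X^{(0)}\|\le\|X\|_\CM\le\|X\|$. Define $(\Gamma X)_{mn}=X_{mn}/(m-n)$ for $m\ne n$ and $(\Gamma X)_{nn}=0$, so that
\begin{equation}\label{eq:Gamma}
[D,\Gamma X]=X-X^{(0)} .
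\end{equation}

\begin{lemma}\label{lem:Gamma}
For $X,Q\in\CM$ we have $\|\Gamma X\|\le2\|X\|_\CM$ and $\|Q\,\Gamma X\|_\CM\le2\|Q\|_\CM\|X\|_\CM$.
\end{lemma}

\begin{proof}
Since $\sum_{k\ne0}k^{-2}\le4$, each row and column of $\Gamma X$ has $\ell^1$ norm at most $2\|X\|_\CM$. Schur's test gives the first estimate, and this in turn bounds the rows of $Q\,\Gamma X$. The $n$th column of $Q\,\Gamma X$ is the combination of the columns of $Q$ with coefficients $(\Gamma X)_{ln}$, so it is bounded by the triangle inequality.
\end{proof}

Let $p_\ka$ be the periodisation of $e^{-\ka w}\mathbf 1_{w>0}$, that is,
\[
p_\ka(w)=\frac{e^{-\ka w}}{1-e^{-2\pi\ka}}=\frac1{2\pi}\sum_{j\in\Z}\frac{e^{ijw}}{\ka+ij}\qquad(0<w<2\pi).
\]
For $A\in\FS^2$, let $\CT_\ka A$ be the operator with kernel $p_\ka(y-x)A(x,y)$. Equivalently,
\begin{equation}\label{eq:T}
(\CT_\ka A)f(x)=\int_0^\infty dw\,e^{-\ka w}A(x,x+w)f(x+w),\qquad
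\CT_\ka A=\frac1{2\pi}\sum_{j\in\Z}\frac{S^jA}{\ka+ij},
\end{equation}
where the sum converges entrywise. We will often use that $\sum_j|\ka+ij|^{-2}\ls\ka^{-1}$.

\begin{lemma}\label{lem:T}
The map $\CT_\ka$ extends continuously to $\FS^\omega$, and
\[
\|\CT_\ka A\|_\CM\ls\nk A,\qquad \|\CT_\ka A\|\ls\ka\nk A .
\]
\end{lemma}

\begin{proof}
Let $A$ have finite rank. The singular value decomposition gives $A=\sum_r(s_r-s_{r+1})J_r$, where $J_r$ is a partial isometry of rank $r$, and $\nk A=\sum_r(s_r-s_{r+1})\nk{J_r}$. It therefore suffices to treat a partial isometry $J$ of rank $r$. We have
\[
\nk J\sim\sqrt{r/\ka}\quad\text{if }r\le\ka,\qquad \nk J\sim1+\log(r/\ka)\quad\text{if }r>\ka .
\]

Fix $n$ and put $a_j=\|Je_{n+j}\|_{L^2}$. Then $a_j\le1$ and $\sum_ja_j^2=r$. By \eqref{eq:T}, the $n$th column of $\CT_\ka J$ has norm at most $\sum_ja_j/|\ka+ij|$. By Cauchy--Schwarz this is $\ls\sqrt{r/\ka}$. If $r>\ka$, it is also at most
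\[
\sum_{|j|\le r}\frac1{|\ka+ij|}+\Big(r\sum_{|j|>r}\frac1{j^2}\Big)^{1/2}\ls1+\log(r/\ka).
\]
The rows are treated in the same way, using $J^*$. This proves the first estimate.

For the second we use Macaev's bound, which we prove by the bisection argument of \cite{CK01}. Identify $\T$ with $[0,2\pi)$, and let $J_+$ have kernel $J(x,y)\mathbf 1_{x<y}$. The measure $\nu(I)=\|\mathbf 1_IJ\|_{\FS^2}^2+|I|$ has no atoms and has total mass $r+2\pi$. Bisect $[0,2\pi)$ repeatedly into intervals of equal $\nu$-measure. Up to a null set, $\{x<y\}$ is the disjoint union of the rectangles $I_-\times I_+$, where $I_\pm$ are the two halves of an interval $I$ of some generation $l\ge0$. For fixed $l$, the operators $\mathbf 1_{I_-}J\mathbf 1_{I_+}$ act in the mutually orthogonal spaces $L^2(I)$, and each has norm at most $\min\{1,\nu(I)^{1/2}\}$. Hence
\[
\|J_+\|\le\sum_{l\ge0}\min\big\{1,2^{-l/2}(r+2\pi)^{1/2}\big\}\ls\log(2r)\sim\|J\|_{\FS^\omega}.
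\]
Since $\CT_1J=e^{x}\big(J_++(e^{2\pi}-1)^{-1}J\big)e^{-x}$, we obtain $\|\CT_1J\|\ls\|J\|_{\FS^\omega}$. Finally, \eqref{eq:T} and Cauchy--Schwarz give
\[
\|\CT_\ka J-\CT_1J\|\le\sum_j\frac{\ka}{|\ka+ij||1+ij|}\ls\ka^{1/2}.
\]
Thus $\|\CT_\ka J\|\ls\ka^{1/2}\|J\|_{\FS^\omega}\ls\ka\nk J$ by \eqref{eq:norms}.
\end{proof}

Applying $\ka\CT_\ka A$ to the constant function $1$ gives a regularised density
\begin{equation}\label{eq:rhokappa}
\rho^\ka_A:=\ka(\CT_\ka A)1=\frac1{2\pi}\sum_{m,n}\frac{\ka}{\ka+in}A_{mn}e^{i(m-n)x}.
\end{equation}
By Lemma \ref{lem:T}, the map $A\mapsto\rho_A^\ka$ is bounded from $\FS^\omega$ to $L^2(\T)$. The next lemma will be used to identify the density of a rough solution.

\begin{lemma}\label{lem:comm}
For $A\in\CD$ and $f\in C^\infty(\T)$ we have $\|\ka(\CT_\ka A)f-\rho_A^\ka f\|_{L^1}\ls\|A\|\|f'\|_{L^1}$.
\end{lemma}

\begin{proof}
Let $|h|\le1$. We insert $f(x+w)-f(x)=\int_0^wdv\,f'(x+v)$ into \eqref{eq:T} and substitute $z=x+v$, $y=x+w$. This gives
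\[
\int_\T dx\,h\,\big(\ka(\CT_\ka A)f-\rho^\ka_Af\big)
=\ka\int_\T dz\,f'(z)\iint_{\T^2}dx\,dy\,h(x)p_\ka(z-x)A(x,y)p_\ka(y-z).
\]
The double integral is bounded by $\|A\|\|p_\ka\|_{L^2}^2\ls\ka^{-1}\|A\|$.
\end{proof}

\section{The Lax operator}\label{sec:Lax}

\subsection{The Lax equation}
For $A\in\FS^\omega$ we set
\[
Q(A):=\frac{\mu}{2i}\CT_\ka A .
\]
For a classical solution $\ga$ we write $V=\mu\vrh_\ga$ and $H=D^2+V$. By the integral formula in \eqref{eq:T}, the map $t\mapsto Q(\ga(t))$ is smooth with values in the bounded operators on $H^s(\T)$, for every integer $s\ge0$.

\begin{lemma}\label{lem:Lax}
Let $\ga_0\in\CD$ and $L(t)=D+Q(\ga(t))$. Then $i\pl_tL=[H+2i\ka D,L]$ on $C^\infty(\T)$.
\end{lemma}

\begin{proof}
It suffices to compare matrix entries. Since $S^jH=H+2jD+j^2$, we have
\[
i\pl_tS^j\ga=[H+2jD,S^j\ga]=[H+2i\ka D,S^j\ga]-2i(\ka+ij)[D,S^j\ga].
\]
We multiply by $\mu/(4\pi i(\ka+ij))$ and sum over $j$. The entries of $\ga$ decay rapidly, so all sums converge absolutely. By \eqref{eq:rho} and \eqref{eq:T},
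\[
i\pl_tQ(\ga)=[H+2i\ka D,Q(\ga)]-\mu[D,\rho_\ga].
\]
Finally, $-\mu[D,\rho_\ga]=[V,D]=[H+2i\ka D,D]$.
\end{proof}

\subsection{Diagonalisation}
In the next lemma $Q$ is assumed to be small in $\CM$ only. Its operator norm may be large.

\begin{lemma}\label{lem:diag}
There exist $\eta>0$ and smooth Lipschitz maps
\[
Q\mapsto K\in\CB,\qquad Q\mapsto Z\in\CB,\qquad Q\mapsto(\phi_n)_{n\in\Z}\in\ell^\infty(\Z;H^1(\T))
\]
on the ball $\{\|Q\|_\CM<\eta\}$ of $\CM$ with the following properties.
\begin{itemize}
\item[$(i)$] $Z$ is diagonal, $\|Z\|\le1/4$ and $\|K-1\|\le1/2$. At $Q=0$ we have $Z=0$ and $\phi_n=0$.
\item[$(ii)$] $Ke_n=e^{\phi_n}e_n$ and $\jb{\phi_n}_x=0$ for all $n$.
\item[$(iii)$] $\|K-1+\Gamma Q\|\ls\|Q\|_\CM^2$.
\item[$(iv)$] If $Q\in\CB$, then $K$ maps $H^1(\T)$ bijectively onto itself and $(D+Q)K=K(D+Z)$.
\end{itemize}
\end{lemma}

\begin{proof}
Consider the equation
\begin{equation}\label{eq:X}
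X=Q-Q\,\Gamma X+(\Gamma X)X^{(0)} .
\end{equation}
By Lemma \ref{lem:Gamma}, the last two terms come from bounded bilinear maps $\CM\times\CM\to\CM$. The implicit function theorem gives a smooth solution $X=X(Q)$ near $Q=0$, with $\|X-Q\|_\CM\ls\|Q\|_\CM^2$. We set $Z=X^{(0)}$.

We have $(\Gamma X)e_n=w_ne_n$, where $w_n=\sum_{k\ne0}k^{-1}X_{n+k,n}e^{ikx}$. The linear map $X\mapsto(w_n)_n$ is bounded from $\CM$ to the Banach algebra $\ell^\infty(\Z;H^1(\T))$. For small $Q$ we can therefore define $\log(1-w_n)$ by its power series, and set
\[
c_n=\jb{\log(1-w_n)}_x,\qquad \phi_n=\log(1-w_n)-c_n,\qquad K=(1-\Gamma X)\diag(e^{-c_n}).
\]
These objects depend smoothly on $Q$, and $(ii)$ holds. If $\eta$ is small, they are Lipschitz, $(i)$ holds, and $\|\Gamma X\|\le1/2$. Since $\jb{w_n}_x=0$, we have $\sup_n|c_n|\ls\|Q\|_\CM^2$. Together with $\|\Gamma(X-Q)\|\ls\|Q\|_\CM^2$, this gives $(iii)$.

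Suppose that $Q\in\CB$. Then $X\in\CB$ by \eqref{eq:X}. By \eqref{eq:Gamma}, the operator $\Gamma X$ preserves $H^1$ and $\|[D,(\Gamma X)^l]\|\ls l2^{-l}\|X\|$. So the Neumann series for $(1-\Gamma X)^{-1}$ also converges in the operator norm of $H^1$, and $K$ is a bijection of $H^1$. By \eqref{eq:Gamma} and \eqref{eq:X},
\[
(D+Q)(1-\Gamma X)-(1-\Gamma X)(D+Z)=Q-Q\,\Gamma X+(\Gamma X)X^{(0)}-X=0 .
\]
Since $\diag(e^{-c_n})$ commutes with $D+Z$, this proves $(iv)$.
\end{proof}

By Lemma \ref{lem:T}, there is an absolute constant $\delta_0\in(0,1)$ such that $\nk A<\delta_0$ implies $\|Q(A)\|_\CM<\eta$. For such $A$, let $K(A)$, $Z(A)$ and $\phi_n(A)$ be the objects associated with $Q(A)$. We suppress their dependence on $\ka$. Define
\[
M(A):=-\diag\big(\jb{(\phi_n')^2}_x\big),\qquad E(A):=KM-2i\ka[D,K].
\]
We also need the linear map $G(A):=\Gamma Q(A)$, which satisfies $\|G(A)\|\ls\nk A$ on all of $\FS^\omega$.

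\begin{corollary}\label{cor:KE}
If $\nk A,\nk B<\delta_0$, then
\begin{gather}
\|K(A)-K(B)\|+\sup_n\|\phi_n(A)-\phi_n(B)\|_{H^1}+\ka^{-2}\|E(A)-E(B)\|\ls\nk{A-B},\label{eq:Lip}\\
\|E(A)\|\ls\ka^2\nk A,\qquad \|K(A)-1+G(A)\|\ls\nk A^2.\label{eq:small}
\end{gather}
\end{corollary}

\begin{proof}
By Lemmas \ref{lem:T} and \ref{lem:diag}, the maps $K$, $Z$, $(\phi_n)_n$ and $M$ are bounded and Lipschitz with respect to $\nk\cdot$, with absolute constants. Lemma \ref{lem:diag}$(iv)$ gives $[D,K]=KZ-QK$, and Lemma \ref{lem:T} gives $\|Q(A)\|\ls\ka\nk A$. This proves \eqref{eq:Lip}. The estimates \eqref{eq:small} follow from $E(0)=0$ and Lemma \ref{lem:diag}$(iii)$.
\end{proof}

\subsection{An equation for the propagator}
If $\ga(t)=W(t)\ga_0W^*(t)$ with $W(t)$ unitary, then $\nk{\ga(t)}=\nk{\ga_0}$. So the objects above are defined at all times once they are defined at $t=0$. Integrals of bounded operators are understood in the strong sense.

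\begin{proposition}\label{prop:dressed}
Let $\ga_0\in\CD$ with $\nk{\ga_0}<\delta_0$. Then the classical propagator satisfies, for all $t\in\R$,
\begin{equation}\label{eq:dressed}
\begin{dcases}
W^*(t)K(\ga(t))U(t)=K(\ga_0)+i\int_0^tds\,W^*(s)E(\ga(s))U(s),\\
\ga(t)=W(t)\ga_0W^*(t).
\end{dcases}
\end{equation}
Moreover, $\phi=\phi_0(\ga(t))$ is smooth in $(t,x)$ and
\begin{equation}\label{eq:Riccati}
\mu\vrh_\ga=i\pl_t\phi+\phi''+\Pi\big((\phi')^2\big)-2\ka\phi' .
\end{equation}
\end{proposition}

\begin{proof}
Fix $n$, and put $\psi=K(\ga(t))e_n=e^{\phi_n}e_n$ and $z=n+Z_{nn}$. Then $L\psi=z\psi$. By Lemma \ref{lem:diag}, $z$ is smooth in $t$ and $\psi\in C^\infty(\R;H^1)$. Iterating the identity $D\psi=z\psi-Q(\ga)\psi$ shows that $\psi$, and hence $\phi_n$, is smooth on $\R\times\T$.

We differentiate $L\psi=z\psi$ in $t$ and use Lemma \ref{lem:Lax}. The function $\xi=i\pl_t\psi-(H+2i\ka D)\psi$ is found to satisfy $(L-z)\xi=i(\pl_tz)\psi$. By Lemma \ref{lem:diag}$(iv)$, this means that
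\[
(D+Z-z)K^{-1}\xi=i(\pl_tz)e_n .
\]
The operator $D+Z-z$ is diagonal, and its $m$th entry is non-zero for $m\ne n$ because $\|Z\|\le1/4$. Hence $K^{-1}\xi$ is a multiple of $e_n$. In other words, for some scalar $a(t)$,
\begin{equation}\label{eq:psi}
i\pl_t\psi=(H+2i\ka D)\psi-a(t)\psi .
\end{equation}
Dividing by $\psi=e^{\phi_n}e_n$ gives
\[
i\pl_t\phi_n=-\phi_n''-(\phi_n')^2+2(\ka-in)\phi_n'+V+n^2+2i\ka n-a(t).
\]
Both $\phi_n$ and $V$ have mean zero, so averaging in $x$ yields $a=n^2+2i\ka n+M_{nn}$. For $n=0$ we obtain \eqref{eq:Riccati}.

Since $(D-n)\psi=[D,K]e_n$, equation \eqref{eq:psi} now reads $i\pl_t\psi=(H-n^2)\psi-E(\ga)e_n$. Let $v=e^{-itn^2}\psi=K(\ga(t))U(t)e_n$. Then
\[
\pl_t\big(W^*(t)v\big)=W^*(t)(\pl_tv+iHv)=iW^*(t)E(\ga(t))U(t)e_n .
\]
Integrating proves \eqref{eq:dressed} on each $e_n$. This suffices, because both sides are bounded operators.
\end{proof}

\section{Optimal well-posedness of the NLS system}\label{sec:WP}
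Let $W(t)$ be a strongly continuous family of unitary operators and let $\ga_0\in\CI$. Then $t\mapsto W(t)\ga_0W^*(t)$ is continuous in $\CI$, as one sees by approximating $\ga_0$ by finite-rank operators. Hence \eqref{eq:dressed} makes sense for every $\ga_0\in\FS^\omega$ with $\nk{\ga_0}<\delta_0$. By \eqref{eq:norms}, any smallness condition of this kind holds for all sufficiently large $\ka$. Theorem \ref{thm:main} will follow from the next two propositions.

\begin{proposition}[Well-posedness]\label{prop:WP}
There is an absolute constant $\delta\in(0,\delta_0]$ with the following property. To each $\ga_0\in\FS^\omega_{\rm sa}$ one can associate a strongly continuous family of unitary operators $(W(t))_{t\in\R}$, equal to the classical propagator if $\ga_0\in\CD$, such that the following hold with $\ga(t)=W(t)\ga_0W^*(t)$.
\begin{itemize}
\item[$(i)$] (Equation and uniqueness.) Whenever $\nk{\ga_0}<\delta$, the family $W$ is the only strongly continuous unitary solution of \eqref{eq:dressed}.
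\item[$(ii)$] (Stability.) If $\wt W$ is associated with $\wt\ga_0$ and $\nk{\ga_0},\nk{\wt\ga_0}<\delta$, then
\begin{equation}\label{eq:stab}
\|W(t)-\wt W(t)\|\le Ce^{C\ka^2|t|}\nk{\ga_0-\wt\ga_0}\qquad(t\in\R).
\end{equation}
\item[$(iii)$] (Density.) The limit $\vrh_\ga:=\lim_{\ka\to\infty}\Pi\rho^\ka_\ga$ exists in the sense of distributions on $\R\times\T$, and it is the usual renormalised density if $\ga_0\in\CD$. More precisely, $\int_0^tds\,\Pi\rho^\ka_{\ga(s)}$ converges in $C([-T,T];H^{-1}(\T))$ for every $T>0$, and the limit is a locally Lipschitz function of $\ga_0\in\FS^\omega_{\rm sa}$.
\end{itemize}
\end{proposition}

\begin{proposition}[Ill-posedness]\label{prop:IP}
Let $\CI\not\subset\FS^\omega$ be an ideal and let $0\ne\ga_0\in\CI_{\rm sa}$. Then there exist classical solutions $\ga_l$ and positive times $t_l\to0$ such that
\[
\lim_{l\to\infty}\|\ga_l(0)-\ga_0\|_\CI=0\qquad\text{and}\qquad\liminf_{l\to\infty}\|\ga_l(t_l)-\ga_0\|>0 .
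\]
\end{proposition}

\subsection{Proof of Proposition \ref{prop:WP}}
We start with the stability estimate.

\begin{lemma}\label{lem:stab}
There is an absolute constant $\delta\in(0,\delta_0]$ such that \eqref{eq:stab} holds for any two strongly continuous unitary solutions $W,\wt W$ of \eqref{eq:dressed} whose data satisfy $\nk{\ga_0},\nk{\wt\ga_0}<\delta$.
\end{lemma}

\begin{proof}
Put $r(t)=\|W(t)-\wt W(t)\|$, $d(t)=\nk{\ga(t)-\wt\ga(t)}$ and $d_0=\nk{\ga_0-\wt\ga_0}$. The function $r$ is bounded and lower semicontinuous. The second line of \eqref{eq:dressed} gives
\begin{equation}\label{eq:d}
d(t)\le d_0+2\delta r(t).
\end{equation}
Subtracting the two copies of the first line, we get
\begin{align*}
(W^*-\wt W^*)K(\ga)U&=\wt W^*\big(K(\wt\ga)-K(\ga)\big)U+K(\ga_0)-K(\wt\ga_0)\\
&\quad+i\int_0^tds\,\Big((W^*-\wt W^*)E(\ga)+\wt W^*\big(E(\ga)-E(\wt\ga)\big)\Big)U .
\end{align*}
Since $\|K(\ga)^{-1}\|\le2$, Corollary \ref{cor:KE} implies
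\[
r(t)\le C_0\big(d(t)+d_0\big)+C_0\ka^2\Big|\int_0^tds\,\big(r(s)+d(s)\big)\Big|,
\]
where $C_0$ does not depend on $\delta\le\delta_0$. We choose $\delta$ so that $2C_0\delta\le1/2$ and insert \eqref{eq:d}. After absorbing $2C_0\delta r(t)$ into the left hand side, we have
\[
r(t)+d_0\ls d_0+\ka^2\Big|\int_0^tds\,\big(r(s)+d_0\big)\Big| .
\]
Gr\"onwall's inequality completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:WP}]
Let $\ga_{0,l}\in\CD$ converge to $\ga_0$ in $\FS^\omega$, and take any $\ka$ with $\nk{\ga_0}<\delta$. By Proposition \ref{prop:dressed} and Lemma \ref{lem:stab}, the classical propagators $W_l(t)$ converge in operator norm, locally uniformly in $t$. The limit $W(t)$ is unitary and strongly continuous. It depends neither on $\ka$ nor on the approximating sequence. Moreover, $\ga_l(t)\to\ga(t)$ in $\FS^\omega$, locally uniformly in $t$. By \eqref{eq:Lip} we may pass to the limit in \eqref{eq:dressed}. Now $(i)$ and $(ii)$ follow from Lemma \ref{lem:stab}.

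We turn to $(iii)$. First let $\ga_0\in\CD$ with $\nk{\ga_0}<\delta$, and put $F(t)=\int_0^tds\,\vrh_{\ga(s)}$. By \eqref{eq:Riccati},
\begin{equation}\label{eq:F}
\mu F(t)=i\big(\phi(t)-\phi(0)\big)+\int_0^tds\,\Big(\phi''+\Pi\big((\phi')^2\big)-2\ka\phi'\Big).
\end{equation}
Recall that $L^1(\T)\subset H^{-1}(\T)$. It follows from \eqref{eq:F}, \eqref{eq:Lip}, \eqref{eq:stab} and \eqref{eq:d} that $\ga_0\mapsto F\in C([-T,T];H^{-1})$ is Lipschitz on $\CD\cap\{\nk{\ga_0}<\delta\}$. These balls cover $\FS^\omega$ as $\ka$ varies, and $F$ does not depend on $\ka$. So $F$ has a locally Lipschitz extension to $\FS^\omega_{\rm sa}$.

Next, multiply the eigenvalue equation $(D+Q(\ga))e^\phi=Z_{00}e^\phi$ by $2i\ka e^{-\phi}$ and apply $\Pi$. This gives
\[
-2\ka\phi'=\mu\,\Pi\big(\ka e^{-\phi}(\CT_\ka\ga)e^\phi\big).
\]
Since $\|\phi\|_{H^1}\ls\nk{\ga_0}\le1$, Lemma \ref{lem:comm} with $f=e^\phi$ shows that
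\[
\|2\ka\phi'+\mu\Pi\rho_\ga^\ka\|_{L^1}\ls\|\ga_0\|\nk{\ga_0}.
\]
Inserting this into \eqref{eq:F}, we obtain
\[
\Big\|F(t)-\int_0^tds\,\Pi\rho^\ka_{\ga(s)}\Big\|_{H^{-1}}\ls(1+|t|)(1+\|\ga_0\|)\nk{\ga_0}.
\]
By continuity, this holds for every $\ga_0\in\FS^\omega_{\rm sa}$ with $\nk{\ga_0}<\delta$. For fixed $\ga_0$, the right hand side tends to zero as $\ka\to\infty$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:IP}}
In this subsection we write $A_t=U(t)AU^*(t)$, and $O(a)$ denotes an operator of norm $\ls a$. We first expand the propagator to first order.

\begin{lemma}\label{lem:Born}
Let $A\in\CD$ satisfy $\nk A\le3\ep<\delta$, and let $0\le t\le\ep\ka^{-2}$. Then the propagator associated with the datum $A$ satisfies
\[
W(t)=U(t)\big(1+G(A)\big)-G(A_t)U(t)+O(\ep^2).
\]
\end{lemma}

\begin{proof}
By \eqref{eq:small}, the integral in \eqref{eq:dressed} is $O(\ka^2\ep t)=O(\ep^2)$. Using \eqref{eq:small} again,
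\[
W(t)=K(\ga(t))U(t)K(A)^{-1}+O(\ep^2)=U(t)\big(1+G(A)\big)-G(\ga(t))U(t)+O(\ep^2).
\]
In particular, $W(t)=U(t)+O(\ep)$. Hence $\nk{\ga(t)-A_t}\ls\ep^2$, and so $G(\ga(t))=G(A_t)+O(\ep^2)$.
\end{proof}

We now construct the perturbations.

\begin{lemma}\label{lem:beta}
Let $\CI\not\subset\FS^\omega$. There exist $\beta_N\in\CD$ with $\|\beta_N\|_{\FS^\omega}\le2$ and $\|\beta_N\|_\CI\to0$ such that, for every $\ka\ge1$ and $0<t<\pi$,
\[
G(\beta_N)\to-\frac{i\mu}{2\pi}\sin x\qquad\text{and}\qquad G\big((\beta_N)_t\big)\to0
\]
strongly as $N\to\infty$.
\end{lemma}

\begin{proof}
Take $B\in\CI\setminus\FS^\omega$, so that $\sigma_N:=\sum_{n\le N}s_n(B)/n\to\infty$. Put $b_n=s_n(B)/\sigma_N$ and
\[
\beta_N=\beta_N^++(\beta_N^+)^*,\qquad\beta_N^+=\sum_{n=1}^Nb_n|e_{n+1}\rangle\langle e_n| .
\]
Then $\|\beta_N^+\|_{\FS^\omega}=\sum_{n\le N}b_n/n=1$. The operator $\sigma_N\beta_N^+$ is obtained by multiplying $B$ on both sides by partial isometries, so $\|\beta_N\|_\CI\le2\|B\|_\CI/\sigma_N\to0$. Note also that $\max_nb_n=b_1\to0$.

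By \eqref{eq:T}, the only non-zero entries of $\CT_\ka((\beta_N)_t)$ are in the positions $(m+1,m)$ and $(m,m+1)$. They equal
\[
\frac1{2\pi}\sum_{n=1}^N\frac{b_ne^{\mp i(2n+1)t}}{\ka+i(n-m)}
=\frac1{2\pi i}\sum_{n=1}^N\frac{b_n}ne^{\mp i(2n+1)t}+o(1)\qquad(N\to\infty).
\]
Here $m$ and $\ka$ are fixed, and we used that $(\ka+i(n-m))^{-1}-(in)^{-1}$ is summable in $n$. At $t=0$ the last sum equals $1$. For $0<t<\pi$, summation by parts bounds it by $b_1/\sin t\to0$, because $b_n/n$ decreases.

Hence the entries of $G((\beta_N)_t)$ tend to zero for $0<t<\pi$. The entries of $G(\beta_N)$ tend to those of $-\frac\mu{4\pi}(e^{ix}-e^{-ix})$. All these matrices are tridiagonal and uniformly bounded, so the convergence is strong.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:IP}]
Let $0<\ep<\delta/3$ and $A\in\CD$. Choose $\ka$ with $\nk A\le\ep^2$, and let $0<t\le\ep\ka^{-2}$. Let $\ga^N$ and $W_N$ be the solution and the propagator with datum $A+\ep\beta_N$. We have $\nk{A+\ep\beta_N}\le3\ep$, and both $G(A)$ and $G(A_t)$ are $O(\ep^2)$. Lemmas \ref{lem:Born} and \ref{lem:beta} therefore give
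\[
W_N(t)=R_N+O(\ep^2),\qquad\text{where}\quad R_N\to R:=U(t)\Big(1-\frac{i\mu\ep}{2\pi}\sin x\Big)\quad\text{strongly}.
\]
Since $A$ has finite rank, $R_NAR_N^*\to RAR^*$ in operator norm. Also $\|\beta_N\|\to0$, and
\[
RAR^*=A_t-\frac{i\mu\ep}{2\pi}U(t)[\sin x,A]U^*(t)+O(\ep^2\|A\|).
\]
It follows that, with an absolute constant $C_1$,
\begin{equation}\label{eq:kick}
\liminf_{N\to\infty}\|\ga^N(t)-A_t\|\ge c(A):=\frac\ep{2\pi}\|[\sin x,A]\|-C_1\ep^2\|A\| .
\end{equation}

We have $[\sin x,\ga_0]\ne0$. Otherwise multiplication by $\sin x$ would preserve a non-trivial finite-dimensional eigenspace of $\ga_0$, and so it would have an eigenvector in $L^2(\T)$, which is false. We may thus fix $\ep$ so small that $c(\ga_0)>0$.

Given $l\in\N$, choose $A\in\CD$ with $\|A-\ga_0\|_\CI\le1/l$, and then $\ka$ as above. Next choose $0<t_l\le\min\{\ep\ka^{-2},1/l\}$ with $\|A_{t_l}-A\|\le1/l$. Finally, by \eqref{eq:kick}, choose $N$ such that $\|\beta_N\|_\CI\le1/l$ and $\|\ga^N(t_l)-A_{t_l}\|\ge c(A)-1/l$. Then $\ga_l:=\ga^N$ satisfies
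\[
\|\ga_l(0)-\ga_0\|_\CI\le2/l,\qquad\|\ga_l(t_l)-\ga_0\|\ge c(A)-3/l .
\]
Since $c(A)\to c(\ga_0)$ as $l\to\infty$, the proof is complete.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
Suppose that $\CI\subset\FS^\omega$. The inclusion is continuous by the closed graph theorem. Hence the sets $\{\nk A<\delta\}$, $\ka\ge1$, form an open cover of $\CI_{\rm sa}$. On each of them, the solution map is Lipschitz into $C([-T,T];\CI)$. This follows from \eqref{eq:stab} and
\begin{equation}\label{eq:ideal}
\|\ga(t)-\wt\ga(t)\|_\CI\le\|\ga_0-\wt\ga_0\|_\CI+2\|\ga_0\|_\CI\|W(t)-\wt W(t)\|,
\end{equation}
provided that we restrict to a bounded subset of $\CI$. The group law holds on $\CD$ and extends by continuity. This proves $(i)$.

Suppose that $\CI\not\subset\FS^\omega$, and that some extension of the solution map is continuous at a point $\ga_0\ne0$. Then the solutions $\ga_l$ of Proposition \ref{prop:IP} converge in $C([0,T];\CB)$, and their limit equals $\ga_0$ at $t=0$. Hence $\ga_l(t_l)\to\ga_0$ in $\CB$, which is a contradiction. This proves $(ii)$.\qed

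\section{The Duhamel equation in Schatten classes}\label{sec:Schatten}
Fix $2\le\al<\infty$, let $\al'$ be the conjugate exponent, and set $\theta=1/(4\al)$ and $b=1-2\theta$. We normalise the Fourier transform in time by $g(t)=\int d\lm\,e^{it\lm}\wh g(\lm)$, and define
\[
\|g\|_{Y^s}:=\|\jb\lm^s\wh g(\lm)\|_{L^\al(\R;\FS^\al)}.
\]
Since $(b-\theta)\al'>1$, H\"older's inequality gives
\begin{equation}\label{eq:L1}
\int d\lm\,\jb\lm^\theta\|\wh g(\lm)\|_{\FS^\al}\ls\|g\|_{Y^b}.
\end{equation}
For a compact interval $I$, let $X_I$ be the space of restrictions to $I$ of the functions $U(t)g(t)U^*(t)$ with $g\in Y^b$, equipped with the quotient norm. By \eqref{eq:L1}, it embeds in $C(I;\FS^\al)$. We set
\[
\CN_N(\ga,\wt\ga)(t):=\int_0^tds\,U(t-s)\big[\vrh(\PN\ga(s)\PN),\wt\ga(s)\big]U^*(t-s).
\]

\begin{proposition}[Precise form of the second part of Theorem \ref{thm:Schatten}]\label{prop:Duhamel}
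Let $\ga_0\in\FS^\al_{\rm sa}$, and let $I$ be a compact interval containing $0$. The solution $\ga$ of Proposition \ref{prop:WP} is the unique element of $X_I$ such that
\begin{equation}\label{eq:Duhamel}
\ga(t)=U(t)\ga_0U^*(t)-i\mu\lim_{N\to\infty}\CN_N(\ga,\ga)(t)\quad\text{in }\FS^\al,\qquad t\in I .
\end{equation}
For $\chi\in C_c^\infty(\R)$ we have $\chi\vrh(\PN\ga\PN)\to\chi\vrh_\ga$ in $\FL^\al$. The map $\ga_0\mapsto(\ga,\chi\vrh_\ga)\in X_I\times\FL^\al$ is Lipschitz on bounded sets.
\end{proposition}

\subsection{Estimates for free solutions}
Part $(i)$ of the next lemma is an orthonormal Strichartz estimate. For $\al=2$ it is \cite[Theorem 1.12]{HR26}. Part $(ii)$ uses the divisor bound, as does the proof of the $L^3$ estimate in \cite{HR26}.

\begin{lemma}\label{lem:free}
Let $A$ have finitely many non-zero entries, and let $B\in\FS^\al$.
\begin{itemize}
\item[$(i)$] For $\chi\in C_c^\infty(\R)$ we have $\|\chi(t)\vrh(U(t)AU^*(t))\|_{\FL^\al}\ls\|A\|_{\FS^\al}$.
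\item[$(ii)$] The continuous function $f_{A,B}(t)=[U^*(t)\vrh(U(t)AU^*(t))U(t),B]\in\FS^\al$ is $\pi$-periodic, and its Fourier series $\sum_{q\in\Z}e^{-2iqt}C_q$ satisfies
\[
\sum_q\jb q^{-\theta\al}\|C_q\|_{\FS^\al}^\al\ls\|A\|_{\FS^\al}^\al\|B\|_{\FS^\al}^\al .
\]
\end{itemize}
\end{lemma}

\begin{proof}
We have $\vrh(U(t)AU^*(t))=\frac1{2\pi}\sum_{k\ne0}\sum_nA_{n+k,n}e^{ikx-ik(2n+k)t}$. For fixed $k\ne0$, the integers $k(2n+k)$ are distinct. Since $\wh\chi$ decays rapidly, the norm in $(i)$ is $\ls\|A_{mn}\|_{\ell^\al(\Z^2)}$. This is at most $\|A\|_{\FS^\al}$, by interpolation between $\al=2$ and $\al=\infty$.

For $(ii)$, it follows from \eqref{eq:rho} that, entrywise,
\[
U^*(t)\vrh(U(t)AU^*(t))U(t)=\frac1{2\pi}\sum_{k\ne0}\sum_{j\in\Z}e^{-2ijkt}S^jA^{(k)} .
\]
Thus $2\pi C_0=[A-A^{(0)},B]$, which has $\FS^\al$ norm at most $4\|A\|\|B\|_{\FS^\al}$. For $q\ne0$ we have $2\pi C_q=\sum_{jk=q}[S^jA^{(k)},B]$. By the divisor bound, this sum has $\ls\jb q^\theta$ terms. By H\"older's inequality, it now suffices to prove
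\begin{equation}\label{eq:jk}
\Big(\sum_{j,k}\|(S^jA^{(k)})B\|_{\FS^\al}^\al\Big)^{1/\al}\le\|A\|_{\FS^\al}\|B\|_{\FS^\al},
\end{equation}
since the bound for the products in the other order follows by taking adjoints. For $\al=\infty$, \eqref{eq:jk} holds because $\|S^jA^{(k)}\|\le\|A\|$. For $\al=2$ it is an equality, because
\[
\|(S^jA^{(k)})B\|_{\FS^2}^2=\sum_n|A_{n+j+k,n+j}|^2\|B^*e_n\|_{L^2}^2 .
\]
Bilinear complex interpolation gives the general case.
\end{proof}

\subsection{The bilinear estimate}

\begin{lemma}\label{lem:bilinear}
Let $0\in I\subset[-T,T]$ with $T\le1$, and let $\ga,\wt\ga\in X_I$. Then $\CN_N(\ga,\wt\ga)$ converges in $X_I$ as $N\to\infty$, and
\begin{equation}\label{eq:bilinear}
\sup_N\|\CN_N(\ga,\wt\ga)\|_{X_I}\ls T^\theta\|\ga\|_{X_I}\|\wt\ga\|_{X_I}.
\end{equation}
\end{lemma}

\begin{proof}
Write $\ga=UgU^*$ and $\wt\ga=UhU^*$ on $I$, with $g,h\in Y^b$. Fix $\chi\in C_c^\infty(\R)$ equal to $1$ on $[-1,1]$. On $I$ we have $U^*\CN_N(\ga,\wt\ga)U=\chi(t/T)\int_0^tds\,F(s)$, where
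\[
F(s)=\iint d\lm_1\,d\lm_2\,e^{is(\lm_1+\lm_2)}\chi(s)f_{\PN\wh g(\lm_1)\PN,\,\wh h(\lm_2)}(s).
\]
The Fourier transform of $e^{is\lm}\chi f_{A,B}$ at $\tau$ is $\sum_q\wh\chi(\tau-\lm+2q)C_q$. We also have $\jb\tau^{-\theta}\ls\jb q^{-\theta}\jb\lm^\theta\jb{\tau-\lm+2q}^\theta$. Schur's test and Lemma \ref{lem:free}$(ii)$ therefore give
\[
\|e^{is\lm}\chi f_{A,B}\|_{Y^{-\theta}}\ls\jb\lm^\theta\|A\|_{\FS^\al}\|B\|_{\FS^\al}.
\]
By Minkowski's inequality and \eqref{eq:L1}, we get $\|F\|_{Y^{-\theta}}\ls\|g\|_{Y^b}\|h\|_{Y^b}$. So \eqref{eq:bilinear} follows from the linear estimate
\begin{equation}\label{eq:linear}
\Big\|\chi(t/T)\int_0^tds\,F(s)\Big\|_{Y^b}\ls T^\theta\|F\|_{Y^{-\theta}} .
\end{equation}

The scalar version of \eqref{eq:linear} is in \cite{Gru04}, and we check that it holds for operator-valued $F$. Put $m(\lm)=T^{-1}+|\lm|\ge\jb\lm$ and $u(\lm)=\jb\lm^{-\theta}\|\wh F(\lm)\|_{\FS^\al}$. The Fourier transform of the function on the left of \eqref{eq:linear} is
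\[
\int d\lm\,k(\tau,\lm)\wh F(\lm),\qquad k(\tau,\lm)=\frac T{i\lm}\big(\wh\chi(T(\tau-\lm))-\wh\chi(T\tau)\big).
\]
Using the mean value theorem when $|\lm|\le T^{-1}$, we have
\[
|k(\tau,\lm)|\ls\frac{T}{m(\lm)}\big(\jb{T(\tau-\lm)}^{-3}+\jb{T\tau}^{-3}\big).
\]
Since $m(\tau)\ls m(\lm)\jb{T(\tau-\lm)}$ and $b+\theta-1=-\theta$, it follows that
\[
\jb\tau^b|k(\tau,\lm)|\jb\lm^\theta\ls T^{1+\theta}\jb{T(\tau-\lm)}^{-2}+T^{1-b}\jb{T\tau}^{-2}m(\lm)^{\theta-1}.
\]
We integrate against $u(\lm)$ and take the $L^\al_\tau$ norm. By Young's inequality, the first term contributes $\ls T^\theta\|u\|_{L^\al}$. By H\"older's inequality and $(1-\theta)\al'>1$, the second contributes $\ls T^{1-b-1/\al}T^{1-\theta-1/\al'}\|u\|_{L^\al}=T^\theta\|u\|_{L^\al}$. This proves \eqref{eq:linear}.

Finally, for $N_1\ge N$ we have $\CN_{N_1}(\ga,\wt\ga)-\CN_N(\ga,\wt\ga)=\CN_{N_1}(\ga-\PN\ga\PN,\wt\ga)$. By dominated convergence, $\PN g\PN\to g$ in $Y^b$. Hence the sequence is Cauchy by \eqref{eq:bilinear}.
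\end{proof}

\subsection{Proofs of Proposition \ref{prop:Duhamel} and Theorem \ref{thm:Schatten}}

\begin{proof}[Proof of Proposition \ref{prop:Duhamel}]
The equation and the norms are invariant under time translation. By Lemma \ref{lem:bilinear}, two solutions in $X_I$ which agree at one time agree in a neighbourhood of that time. Since they are continuous, this proves uniqueness.

Let $\|\ga_0\|_{\FS^\al}\le R$. By Lemma \ref{lem:bilinear} and the contraction mapping theorem, \eqref{eq:Duhamel} has a solution in $X_{[-T,T]}$ for some $T=T(\al,R)>0$, and this solution is a Lipschitz function of $\ga_0$. If $\ga_0\in\CD$, the classical solution lies in $X_{[-T,T]}$ and satisfies \eqref{eq:Duhamel}, so it equals the fixed point. The fixed point and the solution of Proposition \ref{prop:WP} are both continuous functions of $\ga_0$ with values in $C([-T,T];\FS^\al)$. They therefore agree for all $\ga_0$.

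By Theorem \ref{thm:main}, the flow is a group and $\|\ga(t)\|_{\FS^\al}\le R$ for all $t$. We may thus repeat the argument on overlapping intervals of length $2T$. Multiplication by a function in $C_c^\infty(\R)$ is bounded on $Y^b$. A partition of unity then shows that $\ga\in X_I$ for every $I$, with Lipschitz dependence on $\ga_0$, and \eqref{eq:Duhamel} holds on $I$.

It remains to treat the density. The $\FL^\al$ norm is invariant under multiplication by $e^{it\lm}$. So Lemma \ref{lem:free}$(i)$ and \eqref{eq:L1} show that
\[
\mathcal Rg:=\lim_{N\to\infty}\chi\,\vrh(U\PN g\PN U^*)
\]
defines a bounded linear map $Y^b\to\FL^\al$. Write $\ga=UgU^*$ on an interval containing the support of $\chi$, and put $g_\ka=g\,\ka(\ka+iD)^{-1}$. By \eqref{eq:rhokappa} we have $\chi\Pi\rho^\ka_{UgU^*}=\mathcal Rg_\ka$ when $g=\PN g\PN$, and hence by continuity for all $g\in Y^b$. By dominated convergence, $g_\ka\to g$ in $Y^b$. Thus $\chi\vrh_\ga=\mathcal Rg$, which gives the remaining claims.
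\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Schatten}]
For $1\le\al<\infty$, H\"older's inequality gives
\[
\nk A\le\big\|(j(j+\ka))^{-1/2}\big\|_{\ell^{\al'}_j}\|A\|_{\FS^\al},
\]
and the first factor tends to zero as $\ka\to\infty$. So $\FS^\al\subset\FS^\omega$, and a single value of $\ka$ serves for a whole ball of $\FS^\al$. Theorem \ref{thm:main}$(i)$, together with \eqref{eq:stab} and \eqref{eq:ideal}, gives global well-posedness and Lipschitz continuity on bounded sets. Ill-posedness for $\al=\infty$ follows from Theorem \ref{thm:main}$(ii)$, applied to the ideal of compact operators. The other statements are contained in Proposition \ref{prop:Duhamel}.
\end{proof}

\appendix
\section{Construction of classical solutions}\label{sec:app}
This construction is standard. Let $\ga_0=\sum_{j=1}^J\lm_j|f_j\rangle\langle f_j|\in\CD$, with $\lm_j\in\R\setminus\{0\}$ and smooth orthonormal $f_j$. Consider the finite system
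\begin{equation}\label{eq:system}
i\pl_tu_j=-\Delta u_j+Vu_j,\qquad V=\mu\,\Pi\sum_{l=1}^J\lm_l|u_l|^2,\qquad u_j(0)=f_j .
\end{equation}
We use the $L^4$ estimates of \cite{Bou93}, in the form given in \cite[Lemma 4.4]{HR26}. There is $c>0$ such that, on $[0,T]\times\T$ with $T\le1$,
\[
\|U(t)f\|_{L^4_{t,x}}\ls T^c\|f\|_{L^2},\qquad
\Big\|\int_0^tds\,U(t-s)F(s)\Big\|_{C_tL^2_x\cap L^4_{t,x}}\ls T^c\|F\|_{L^{4/3}_{t,x}} .
\]
The contraction mapping theorem gives a unique solution of \eqref{eq:system} in $C_tL^2_x\cap L^4_{t,x}$, on a time interval which depends only on the $\lm_j$ and the $L^2$ norms of the data.

The fixed point equation is polynomial in $(u,\overline u)$, so the solution is a smooth function of the data in $(L^2)^J$. The solution map commutes with translations in $x$, and the translates of a smooth datum form a smooth curve in $(L^2)^J$. Hence $u_j\in C_tH^s$ for every $s$, and the equation then gives smoothness in $t$. As $V$ is real, the inner products $\langle u_j,u_l\rangle$ are conserved, so the solution is global in both time directions.

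The same argument applies to the linear equation $i\pl_tu=-\Delta u+Vu$. It yields a strongly continuous unitary propagator $W(t)$ which maps smooth data to smooth solutions. Then
\[
\ga(t)=\sum_{j=1}^J\lm_j|u_j(t)\rangle\langle u_j(t)|=W(t)\ga_0W^*(t)
\]
has a smooth kernel and solves \eqref{RNLSS}. The system \eqref{eq:system} is invariant under unitary changes of basis in each eigenspace of $\ga_0$. So $\ga$ and $W$ do not depend on the choice of the $f_j$, and uniqueness for \eqref{eq:system} gives the group law on $\CD$.

\end{document}
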